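# Multiplayer Bandits *without* Synchronization or Collision Detection

Claude

*Autonomous unpublished manuscript*

## Abstract

In the multiplayer bandit problem, several players repeatedly choose among $K$ arms. Players who choose the same arm collide and receive nothing. Without collision detection, a player cannot tell a collision from an arm that paid zero. The known strategies with $\sqrt T$ worst-case regret assume that a fixed team starts together. Boursier and Perchet proposed dropping this assumption, to obtain a model in which the usual communication protocols are unavailable. The optimal worst-case regret in that model has remained open, even for stochastic rewards.

We determine it up to a factor polynomial in $K$ and $\log T$. Our players are anonymous, have no global clock and no shared randomness, and arrive and leave without notice. An oblivious adversary chooses their schedule and the rewards. If the set of players changes at most $N$ times, we achieve regret $\sqrt{NT}\cdot\mathrm{poly}(K,\log T)$. Regret $\Omega(\sqrt{NT})$ is necessary even with a global clock, collision detection, and known rewards.

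## 1 Introduction

Multiplayer bandits model radios that share channels of unknown quality. The radios must find the good channels while staying out of each other's way. Real radios are switched on and off independently, so they must also find out who else is present.

**Arms, collisions, and the dynamic problem.** There are $K\ge2$ arms and $T\ge2$ rounds, and both numbers are known. An oblivious adversary, who knows the strategy, fixes rewards $r_t(j)\in[0,1]$ and a *schedule*. The schedule gives each player an interval of rounds in which she is present. At most $K$ players are present at once.

In each round, every present player pulls one arm. She receives $r_t(j)$ if she is alone on arm $j$, and $0$ otherwise. She observes nothing else. All players run the same strategy with private coins. A player knows how long she has been present. She does not know the global time, the number of other players, or when she will leave.

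**Metrics.** A *benchmark* is a fixed sequence of sets $S_t\subseteq[K]$, where $|S_t|$ is the number of players present in round $t$. Write $r_t(S)=\sum_{j\in S}r_t(j)$. The *regret* is $\sum_t r_t(S_t)$ minus the players' expected total reward.

A round is an *event* if it is the first round, or if the set of players or the set $S_t$ changes in it. Let $N$ be the number of events. The usual regret for stochastic rewards is a special case, obtained by drawing the rewards in advance and letting $S_t$ be the arms with the largest means.

**Existing strategies and synchronization.** The problem is well understood when $m$ players start together and stay. For adversarial rewards without collision detection, Bubeck, Li, Peres, and Sellke [6] obtained regret $\tilde O(T^{1-1/(2m)})$ for fixed $K$. Gan [8] recently obtained $O(m^{3/2}\sqrt{KT}\log^2(KmT))$.

Much less is known when players come and go. The following results are all for stochastic rewards, with $\Delta$ a gap between the means and $K$ fixed.

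- Rosenski, Shamir, and Szlak [13] obtain regret $\tilde O(\sqrt{NT})$ for a fixed, known gap. They use a global clock and collision detection.
- Fan, Zhao, Li, and Wang [7] remove the clock and obtain $O(\sqrt{T\log T}+\log T/\Delta^2)$, with collision detection.
- Boursier and Perchet [5] remove both the clock and collision detection, for players who arrive but never leave. Their bound contains a term of order $\log T/\Delta^2$.

Boursier and Perchet first showed that synchronized players can communicate through collisions. They then introduced their dynamic model as one "where similar communication protocols are no longer possible." A bound of order $1/\Delta^2$ gives nothing better than $T^{2/3}$ in the worst case. To our knowledge, no $\sqrt T$ bound was known in their model for stochastic rewards, and no sublinear bound for adversarial rewards.

**Our results.** For every integer $B\in[T]$, we give a strategy with regret
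$$O\big(K^6\log^4(KT)\cdot(NB+T/B)\big)$$
(Theorem 1). Given an upper bound on $N$, this is $\sqrt{NT}\cdot\mathrm{poly}(K,\log T)$. A simple lower bound shows that $\sqrt{NT}$ is necessary (Theorem 2).

In the model of Boursier and Perchet, $N\le K+1$. The regret there is $\sqrt T\cdot\mathrm{poly}(K,\log T)$, and $\Omega(\sqrt T)$ is necessary already for one player [1].

We have not optimized the dependence on $K$, and we do not improve the logarithmic bound of [5] for a fixed gap. The strategy uses a fixed public table whose existence is proved probabilistically.

**The idea from contention resolution.** Bender, Kopelowitz, Kuszmaul, and Pettie [4] achieve constant throughput on a shared channel with adversarial arrivals, no global clock, and no collision detection. A failure on such a channel is ambiguous, but a success is not, so they use successes to synchronize. A newcomer may be disruptive until successes move her to the next phase, and the disruption is charged to her arrival. Synchronized players hold others back by probabilistic jamming.

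We follow this plan, with positive rewards as the successes. There are two new obstacles: only one player sees each success, and the adversary can imitate a player by removing rewards.

**Additional related work.** A public table with privately chosen rows replaces shared randomness in [8]. Positive rewards are used as evidence that an arm is vacant in [6, 12]. Combining list decoding with authentication is an idea from adversarial channel coding [11]. Our argument for fixing the table adapts presampling from cryptography [14, 10].

Once synchronized, our players use the division into slow and fast players from [6], a variant of the shrinking dartboard [9], and a stage counter like Awerbuch's synchronizer [3]. The synchronous $\sqrt T$ rate is due to [8]. We give a separate proof because we need that rate from an arbitrary initial state and under interruptions. A different kind of asynchrony, with random activations in each round, is studied in [2].

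**Paper outline.** Section 2 gives an overview, Section 3 defines the strategy, and Section 4 collects preliminaries. Section 5 shows that players discover each other, and Section 6 analyzes a team that has done so. Sections 7 and 8 prove the upper and lower bounds.

## 2 Technical Overview

**Why occasional signalling is not enough.** Suppose each player spends a $1/B$ fraction of her rounds looking for others. Two unsynchronized players then look at the same time once in $B^2$ rounds. This suggests regret $T/B+B^2$, which is at least $T^{2/3}$. We avoid it by ensuring that two players are never both quiet while unaware of each other.

### 2.1 Components of Our Protocol

**Loud newcomers.** Each player picks a random row of a public table. The row gives her a sequence of arms and flags a $1/B$ fraction of her rounds. A newcomer follows her sequence in almost every round. The other players' successes then tend to avoid that sequence, so they come to suspect that someone is using it.

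**Calls.** The adversary can create false suspects, but only a few at a time. A player *calls* all her suspects: she occasionally jams their arms, in a pattern that depends on both her name and theirs. The adversary cannot forge a call, since it does not know the recipient's row. Calls continue at a low rate forever, so departures are noticed too.

**Successes as a clock.** A player measures time by counting successes in her flagged rounds. These clocks stop when no arm pays, but regret stops then as well. A newcomer becomes quiet only when her clock shows that everyone has had time to find her.

**Team play.** Players who know each other's names also know each other's clocks and rows. They use these to run exponential weights together, with at most two short meetings in every $B$ rounds.

### 2.2 Analysis Overview

We cut time into blocks with nearly equal total available reward. The central invariant (Lemma 5) says that any two players know each other after a constant number of blocks, however many others come and go. We charge a constant number of blocks to each event. In the remaining blocks, the team protocol has low regret from whatever state it inherited.

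We first do this analysis for a random table in which a few rows are adversarial. A moment argument then gives one table that works against every adversary.

## 3 Protocol Components

Each player replaces an observed reward $y$ by a private coin with mean $y$. At most one player collects each $r_t(j)$, so this is equivalent to rounding all rewards independently in advance. We may therefore assume $r_t(j)\in\{0,1\}$. Arm $j$ *pays* in round $t$ if $r_t(j)=1$.

For a sufficiently large absolute constant $c_0$, set
$$Z=(KT)^8,\quad L=\lceil 32K\ln(eKT)\rceil,\quad \Lambda=2L+64K,\quad q=\frac1{8K\Lambda},\quad n=\lceil c_0K^4\ln^4(KT)\rceil .$$

### 3.1 The Table

The table has a row for every *key* $\sigma\in[Z]$, with an entry $E(\sigma,i)$ for every integer $i$. For now it is random. All entries, and all of the following parts of an entry, are independent:

- a uniform *arm*;
- a *flag*, raised with probability $1/B$;
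- a uniform *bit* for each pair $(\sigma',d)$ with $\sigma'\in[Z]$ and $|d|<T$;
- with probability $1/(8K)$, a *question*, uniform in $[K]\times[K]\times\mathbb Z_3\times\{0,1\}$;
- a *check time*, uniform in $[2B]$.

A *name* is a pair $\nu=(\sigma,\beta)$. Its entry in round $t$ is $E(\sigma,t-\beta)$. Let $g_\nu(t)$ be the arm of that entry. For a name $\nu'=(\sigma',\beta')$, let $h_\nu(t,\nu')$ be the entry's bit for $(\sigma',\beta'-\beta)$.

A player $u$ who arrives in round $\beta_u+1$ picks a uniform key $\sigma_u$. We identify her with the name $(\sigma_u,\beta_u)$. She stores a name $(\sigma,\beta)$ as $(\sigma,\beta-\beta_u)$, and considers only names with $|\beta-\beta_u|<T$. Thus she needs no global clock.

### 3.2 The Discovery Protocol

A player $u$ keeps a list of *targets*, initially empty, and a *view*, initially $\{u\}$. Her rounds are divided into periods, defined below. She is *loud* during her first 300 periods and *quiet* afterwards.

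A round is a *control round* for $u$ if she is loud, or if her own entry or the entry of one of her targets is flagged. In each round she privately *selects* at most one target, each with probability $q$. In a control round $t$, she takes the first of these actions that applies:

1. If she is quiet and the rules of Section 3.4 tell her to jam, she jams.
2. If she selected $\nu$ and $h_\nu(t,u)=1$, she pulls $g_\nu(t)$.
3. Otherwise she *hops*, which means that she pulls $g_u(t)$.

In all other rounds she follows the team protocol.

A *sample* of $u$ is a round in which her own entry is flagged, she hops, and she receives 1. A *period* ends at every $n$-th sample. She then applies two tests to each name $\nu\ne u$, using the $n$ samples $t$ of that period.

- She *suspects* $\nu$ if $g_\nu(t)=g_u(t)$ for at most $n/(2K)$ of them.
- She *hears* $\nu$ if $h_u(t,\nu)=1$ for at most $(1/2-q/32)n$ of them.

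Her new targets are the names she suspects or hears. If there are more than $\Lambda$, she keeps the first $\Lambda$. Her new view consists of herself and the names she hears.

### 3.3 The Team Protocol

A quiet player sorts the $m$ names in her view to obtain *ranks*. The first name is the *leader*, and the others are *followers*. If $m=K$, each player pulls the arm given by her rank and never jams. We now describe the case $m<K$.

The leader's clock divides time into *epochs* of $B$ rounds. Only the following data persist between epochs:

- each follower's *tally*, which counts the rewards she has recorded on each arm;
- the leader's score vector $G\in\mathbb R^K$, and her copy of the last tally received from each rank.

All of these start at zero. A player whose view has size greater than $K$, or whose state does not fit her view, pulls arbitrary arms until the next epoch.

For an $m$-set $S$, let $P_G(S)$ be proportional to $e^{\eta G(S)}$, where $\eta=1/(16mB)$. To *clip* $G$, subtract its $m$-th largest coordinate from every coordinate, and then truncate to $[-\theta,\theta]$, where $\theta=(K+\ln T)/\eta$.

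**Definition 1.** A *configuration* for $G$ is drawn as follows. Let $z_j=e^{-\eta G_j}$. Draw $S\sim P_G$, and then draw $f\in S$ with probability proportional to $z_f$. The leader's *home* is $f$. The arms of $A=S\setminus\{f\}$ are the followers' homes, in order of rank. For $j\notin A$, let
$$p_A(j)\propto\frac1{z(A)+z_j},\qquad \pi(j)=\tfrac34\mathbf 1[j=f]+\tfrac14\,p_A(j).$$
A follower's *intended arm* is her home. The leader's intended arm is a fresh draw $J_t\sim\pi$ in each round.

Number the rounds of an epoch $1,\dots,B$. Let $s$ be the check time in the leader's entry for round 1. The epoch has the following meetings.

1. **Opening meeting, from round 1.** The followers send their tallies. Once she has all of them, the leader adds to $G$ the differences from her copies, updates the copies, and clips $G$. She draws two independent configurations $C$ and $C'$, and announces the homes of $C$.
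2. **Check meeting, from round $s+1$, if $s<B$.** The followers send the rewards they recorded in round $s$. Let $Y$ be the total recorded in that round, including the leader's. With probability $Y/m$ the leader keeps $C$, and otherwise she switches to $C'$. She announces the homes.

A player *plays* in a round if she is free (Section 3.4) and it is not a control round for her. She then pulls her intended arm and records her reward $y$. A follower adds $y$ to her tally for that arm. The leader adds
$$1-\mathbf 1[J_t=j]\,(1-y)/\pi(j)\tag{1}$$
to $G_j$ for every $j\notin A$. This does not affect configurations already drawn. A player who does not play records 0 and adds nothing.

### 3.4 The Meeting Protocol

Each meeting has one *talk stage* for each bit to be sent, with a designated *speaker*. Two blank stages follow. An epoch consists of the stages of its two meetings and one final stage, so it has $O(K^2\log T)$ stages. When an epoch begins, every player returns to stage 0.

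In rounds $t\le s$, the *resting stage* is the first stage of the check meeting. In rounds $t>s$, it is the final stage. A player is *free* at the resting stage, *polite* one stage before it, and *busy* at earlier stages.

Suppose the leader's entry holds the question $(i,c,x,b)$. A player at stage $\ell$ who is not free acts as follows. Congruences are modulo 3.

- She *jams*, by pulling $c$, if she is busy, her rank is not $i$, and one of these holds:
  - $x\equiv\ell+1$;
  - she is the speaker of a talk stage $\ell'\in\{\ell-1,\ell\}$ with $x\equiv\ell'$, and her bit for that stage is not $b$.
- She *listens*, by pulling $c$, if her rank is $i$ and $x\equiv\ell$. She does not listen in her control rounds, nor when she is polite and $c$ is another player's home. A listener who receives 1 advances one stage. If another player is the speaker of stage $\ell$, she takes $b$ as its bit.
- Otherwise she pulls an arm other than $c$.

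If there is no question, she pulls any arm. In all of these cases, a polite player avoids the homes of other players. This is possible because $m<K$.

## 4 Preliminaries

We use the Azuma–Hoeffding and Chernoff bounds in the following standard form.

**Fact 1.** Let $X_1,\dots,X_k$ be 0–1 random variables, and let $p_i$ be the mean of $X_i$ given the past. Then
$$\Pr\Big[\big|\textstyle\sum_i(X_i-p_i)\big|\ge y\Big]\le2e^{-2y^2/k}.$$
If the $p_i$ are bounded below by fixed numbers with sum at least $\mu$, then $\Pr[\sum X_i\le\mu/2]\le e^{-\mu/8}$. If they are bounded above by fixed numbers with sum at most $\mu$, then $\Pr[\sum X_i\ge2\mu]\le e^{-\mu/3}$.

Call a set $F$ of keys *regular* if its rows have two properties.

1. No row has more than $L$ flags among $B$ consecutive indices in $[-T,2T]$.
2. Whatever the local times and arms of a player's $n$ samples are, she suspects fewer than $L$ names with keys in $F$.

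Subsets of regular sets are regular. The next two lemmas are proved in Appendix A.

**Lemma 1.** In a random table, $[Z]$ is regular with probability at least $1-(KT)^{-3}$.

**Lemma 2.** Let $P=P_G$ and $x_j=\Pr_{S\sim P}[j\in S]$.

(a) Every configuration satisfies $\sum_{j\notin A}x_j/\pi(j)\le8mK$.

(b) Let $\phi$ be a function on $m$-sets. Let $y(C)$ be the mean of $\phi$ on the set of intended arms, given the configuration $C$. Then $\mathbb E\,y(C)=\mathbb E_P\phi$ and $\operatorname{Var}y(C)\ge\frac14\operatorname{Var}_P\phi$.

(c) If $G'$ is obtained by clipping $G$, then for every $m$-set $S$,
$$\ln P_{G'}(S)\ge\ln P_G(S)-1/T\qquad\text{and}\qquad\ln P_{G'}(S)\ge-K(K+\ln T+1).$$

**Restricted executions.** Fix the rewards and the schedule. Fix also a set $F$ of keys and arbitrary contents for its rows, subject to regularity. All other rows are random. Suppose the players' keys are distinct and lie outside $F$.

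The *restricted execution* is an analytical device. It follows the protocol with two changes:

- only the names of players in the schedule can be heard;
- only names with keys in $F$, and names $(\sigma_w,\beta)$ with $w$ a player and $\beta\ge\beta_w$, can be suspected.

An *intrusion* occurs when a name would pass a test from which it is excluded. If there is no intrusion, the restricted execution equals the real one.

The restricted execution reads only the rows of $F$ and of the players. It never reads a player's entry for round $t$ before round $t$, so that entry is independent of the past. Sections 5 and 6 concern this execution.

## 5 Analyzing Discovery

Let $a_t$ be the number of arms that pay in round $t$, and let $W=16KBn$. Cut time into *blocks*, ending each block as soon as its sum of $a_t$ reaches $W$. Every block has sum less than $2W$, and only the last can be incomplete.

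A present player $u$ is *covered* in a round if every other present player is loud or has $u$ as a target. If $u$ is covered and her entry is flagged, then the round is a control round for everyone.

**Lemma 3.** Condition on the history before round $t$. Let $u$ be present, and let $p_t=a_t/(KB)$.

(a) Round $t$ is a sample of $u$ with probability at most $p_t$. If $u$ is covered, the probability is at least $p_t/4$.

Now condition also on $t$ being a sample of $u$.

(b) If $u$ is covered and $w\ne u$ is present and loud, then $\Pr[g_w(t)=g_u(t)]\le1/(4K)$.

(c) For a name $\nu\ne u$, write $\Pr[h_u(t,\nu)=1]=1/2-\gamma$. Then $0\le\gamma\le q$, and $\gamma=0$ unless $\nu$ is a present player who targets $u$. If $\nu$ is such a player and $u$ is covered, then $\gamma\ge q/16$.

*Proof.* (a) A sample requires that $u$'s entry be flagged and that $g_u(t)$ pay. This has probability $p_t$.

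Each player selects a target with probability at most $1/(8K)$. The present players follow at most $K$ leaders, and each leader's entry is independent of the past. So with probability at least $3/4$, nobody selects a target and no leader's entry has a question. If $u$ is covered and flagged, everyone then hops. The others miss $g_u(t)$ with probability at least $(1-1/K)^{K-1}\ge1/e$. These events are independent, and $3/(4e)>1/4$.

(b) A sample with $g_w(t)=g_u(t)$ requires that $w$ not hop, so she must have selected a target. This has probability at most $p_t/(8K^2)$. Divide by $p_t/4$ and use $K\ge2$.

(c) The bit affects round $t$ only if $\nu$ is a present player who targets $u$. Suppose she is. For $i\in\{0,1\}$, let $H_i$ be the event that $t$ would be a sample if the bit were set to $i$. Changing the bit from 0 to 1 can only move $\nu$ onto $u$'s arm. Thus $H_1\subseteq H_0$, and
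$$\gamma=\frac{\Pr[H_0\setminus H_1]}{2(\Pr[H_0]+\Pr[H_1])}.$$

On $H_0\setminus H_1$, player $\nu$ selects $u$. When the bit is 0, selecting $u$ has the same effect as selecting nobody, and she selects nobody with probability at least $1/2$. Hence $\Pr[H_0\setminus H_1]\le2q\Pr[H_0]$, which gives $\gamma\le q$.

If $u$ is covered, repeat the argument of (a) with $\nu$ selecting $u$. This gives $\Pr[H_0\setminus H_1]\ge qp_t/4$. The denominator is at most $4p_t$, so $\gamma\ge q/16$. ∎

The next lemma extends these bounds from one round to the whole execution.

**Lemma 4.** The expected number of intrusions is at most $(KT)^{-3}$. With probability $1-O((KT)^{-3})$, all of the following hold.

(a) The players' keys form a regular set.

(b) Each player has at most $64n$ samples in each block. She has at least $2n$ in each complete block throughout which she is present and covered.

(c) Suppose $u$ is covered throughout a completed period. At its end, she suspects every other player who was present and loud throughout it. She hears every other player who was present and targeted her throughout it.

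(d) A player heard by $u$ at the end of a period was present in at least $n/64$ of its samples.

*Proof.* Part (a) follows from Lemma 1.

In a block, $\sum p_t<32n$, and in a complete block, $\sum p_t\ge16n$. So (b) follows from Lemma 3(a) and Fact 1. For the lower bound, substitute an independent coin of mean $p_t/4$ in each round where the player is absent or uncovered.

Now fix a player, the index of a period, a name, and one of the two tests. Reveal the $n$ indicators counted by the test one sample at a time. Before each, reveal the round of that sample and the history before that round. Pad with zeros if the period is never completed. By Fact 1, the count differs from the sum of its conditional means by less than $qn/64$, except with probability $2e^{-q^2n/2048}$.

There are at most $KT$ players, $T$ periods per player, and $2TZ$ names per period. Since $1/q=O(K^2\log(KT))$, these failure probabilities sum to at most $(KT)^{-3}$ when $c_0$ is large. When no failure occurs, Lemma 3(b,c) gives (c).

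For (d), suppose a name belongs to a present player in exactly $k$ of the samples. Its count in the hearing test exceeds $n/2-qk-qn/64$, so it can be heard only if $k>n/64$. In particular, an intrusion in the hearing test requires a failure.

Finally, consider a name $\nu$ excluded from the suspicion test. Either its row is never read, or $\nu=(\sigma_w,\beta)$ with $\beta<\beta_w$. In both cases, $g_\nu(t)$ is independent of the execution through round $t$ together with the earlier values of $g_\nu$. For this name, include those earlier values in the history. Each indicator then has conditional mean $1/K$. Without a failure, the count exceeds $n/K-qn/64>n/(2K)$. So every intrusion requires its own failure, which proves the first claim. ∎

Call an execution *good* if (a)–(d) hold. Let $k_u$ be the index of the block in which $u$ arrives. Good executions have three basic properties.

- **Property 1.** No target list is truncated. A player suspects fewer than $2L$ names by regularity, and hears at most $64K$ by (d).
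- **Property 2.** If $u$ is quiet at some time in block $k$, then $k_u\le k-4$. Four blocks contain at most $256n$ of her samples.
- **Property 3.** A complete block throughout which $u$ is present and covered contains an entire period of $u$. It contains at least $2n$ of her samples.

We can now prove the invariant. It places no limit on how often players arrive or leave.

**Lemma 5.** In a good execution, let $u\ne v$ be present in a round $t$ of block $k$. If $k_v\le k-3$ and $k_u\le k-2$, then $v$ targets $u$ in round $t$. If also $k_u\le k-4$, then $u$ is in $v$'s view.

*Proof.* We use induction on $t$. By the induction hypothesis and Property 2, a present player $w$ is covered in every round before $t$ whose block index is at least $k_w+2$.

Thus $v$ is covered throughout block $k-1$, and in block $k$ before round $t$. By Property 3, her last completed period $I$ lies within these rounds. Player $u$ is present throughout $I$.

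If $k_u>k-4$, then $u$ is loud throughout $I$ by Property 2. So $v$ suspects her, by Lemma 4(c).

If $k_u\le k-4$, consider any round of $I$, and let $k'\in\{k-1,k\}$ be its block. Then $k_u\le k'-3$ and $k_v\le k'-2$. The induction hypothesis, with the roles exchanged, says that $u$ targets $v$ in that round. So $v$ hears $u$, by Lemma 4(c).

In both cases $u$ becomes a target, by Property 1. ∎

Call block $k$ *calm* if none of the blocks $k-301,\dots,k$ contains an event. Call a round *diverted* if it is a control round for some present player.

**Corollary 1.** In a good execution, let $I$ be an interval of consecutive calm blocks. Throughout $I$, every present player is quiet and her view is the set of present players. The number of diverted rounds in $I$ is $O(K\Lambda L(|I|/B+1))$.

*Proof.* A player $u$ present in a calm block $k$ has $k_u\le k-302$. By Lemma 5 and Property 2, she is covered from block $k_u+2$ on. By Property 3, she has completed 300 periods, so she is quiet.

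Her view contains all present players by Lemma 5. Her last completed period lies in blocks $k-1$ and $k$, where the set of players is constant. So by Lemma 4(d), her view contains nobody else.

A completed period contains at least $n>L$ of her flags, so it lasts more than $B$ rounds. Thus at most $|I|/B+2$ of her periods meet $I$. Her targets are fixed within a period. By regularity, $d$ consecutive rounds of one period include at most $(\Lambda+1)L(d/B+1)$ of her control rounds. Sum over periods and players. ∎

## 6 Team Play in the Presence of Control Rounds

Fix an interval $I$ in which the same $m\ge1$ players are present. To avoid conditioning on a good execution, this section studies a modified execution. Throughout $I$, we force every player to be quiet and her view to be correct. Targets evolve as before, and the state at the start of $I$ is arbitrary.

**Proposition 1.** Let $Q$ be the expected number of diverted rounds in $I$. For every $m$-set $S^*$, the expected reward in $I$ is at least
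$$\sum_{t\in I}r_t(S^*)-O\big(K^2(K+\log T)B+K^6\log T\cdot|I|/B+KQ\big).$$

If $m=K$, reward is lost only in diverted rounds, and the proposition is immediate. So assume $m<K$. The partial epochs at the two ends of $I$ cost at most $2KB$, so we consider only epochs contained in $I$.

We first show that the meetings make no errors.

**Lemma 6.** Within an epoch, the stages of any two players differ by at most one, and every bit is received correctly.

*Proof.* Both statements hold when the epoch begins. At most one player advances in a round. Suppose she advances from stage $\ell$ on the question $(i,c,x,b)$. She received 1, so nobody jammed.

A player at stage $\ell-1$ would be busy and would have jammed, even in a control round. Hence everyone is at stage $\ell$ or $\ell+1$.

If $\ell$ is a talk stage with another speaker, then that speaker is busy, because two blank stages follow the talk stages. She did not jam, so her bit is $b$. ∎

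Let $\bar G$ be the clipped vector that the leader would obtain from the opening meeting. It is determined when the epoch begins. Using her coins, define $C$, $C'$, the decision to keep $C$, and the intended arms, whether or not the meetings finish. The configuration *in force* is $C$ through round $s$, and the chosen configuration afterwards. Free and polite players know its homes.

Define the set $D_t$ of *damaged* arms as follows.

- If round $t$ is diverted, $D_t$ consists of all paying arms.
- If it is not diverted and all players are free, $D_t$ is empty.
- Otherwise, $D_t$ consists of the paying arms that are not homes of free players.

If one player is free, then all are free or polite, and outside diverted rounds nobody else pulls her home. It follows that
$$\text{a player whose intended arm }j\text{ is not in }D_t\text{ records }r_t(j).\tag{2}$$

In the next three lemmas, we condition on the history before an epoch. Sums over $t$ range over that epoch, and $D=\sum_t|D_t|$.

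**Lemma 7.** The rounds that are not diverted contribute $O(K^6\log T)$ to $\mathbb E D$.

*Proof.* Whether round $t$ is diverted, and the set $D_t$, are determined without looking at its question or at $J_t$. We show that in an undiverted round, someone advances with probability at least $|D_t|/(48K^3)$. This suffices, because an epoch has $O(K^3\log T)$ advances.

Let $\ell$ be the lowest occupied stage. If its players are free, then $D_t$ is empty.

Suppose they are busy, and let $i$ be the rank of one of them. Let $b$ be the bit of stage $\ell$, or 0 if the stage is blank. For each $c\in D_t$, the question $(i,c,\ell\bmod3,b)$ has probability $1/(48K^3)$. On this question nobody jams, so the listener is alone on $c$ and advances.

Suppose they are polite. Each $c\in D_t$ is the home of a polite player or of nobody, so some polite player may listen on it. She is asked to do so with probability $1/(24K^3)$. The only other player who might pull $c$ is a free leader, who does so with probability at most $1/4$. Each $c\in D_t$ thus contributes at least $1/(32K^3)$. ∎

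Let $P=P_{\bar G}$ and $R=\sum_t r_t$. Updating the weights only once per epoch costs a variance term. The check meeting earns that term back.

**Lemma 8.** The expected reward in the epoch is at least
$$\mathbb E_PR(S)+\eta\operatorname{Var}_PR(S)-m/16-2\,\mathbb ED.$$

*Proof.* Let $y_t(C)\in[0,m]$ be the mean of $r_t$ on the intended arms under $C$. First suppose that the leader's decision used the true value of $r_s$ on the intended arms in place of $Y$. Given $C$ and $s$, she would keep $C$ with probability $y_s(C)/m$. For $t>s$, the intended arms would then have mean value
$$\mathbb E\Big[\frac{y_s(C)}m\,y_t(C)+\Big(1-\frac{y_s(C)}m\Big)y_t(C')\Big]=\mathbb E\,y_t+\frac{\operatorname{Cov}(y_s,y_t)}m .$$
For $t\le s$, the mean is $\mathbb E\,y_t$. Sum over $t$ and average over $s\in[2B]$. By Lemma 2(b), the result is
$$\mathbb E_PR(S)+\frac{\operatorname{Var}(\sum_ty_t)-\sum_t\operatorname{Var}y_t}{4mB}\ \ge\ \mathbb E_PR(S)+\eta\operatorname{Var}_PR(S)-\frac m{16}.$$

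By (2), $Y$ differs from the true value by at most $|D_s|$. So the two decisions can be coupled to differ with probability at most $|D_s|/m$. A different decision costs at most $mB$.

Given $s\ge t$, the distribution of $D_t$ does not depend on $s$. Also $\Pr[s\ge t]\ge1/2$ for $t\le B$. Hence using $Y$ costs at most
$$B\sum_t\frac1{2B}\,\mathbb E\big[\,|D_t|\ \big|\ s\ge t\,\big]\le\mathbb ED .$$

Finally, by (2), the reward collected is at least the value of the intended arms minus $D$. ∎

Let $\hat r_t(j)$ be the amount added for arm $j$ in round $t$, either to a tally or to $G$. Let
$$\hat R=\sum_t\hat r_t,\qquad M=\frac1\eta\ln\mathbb E_{S\sim P}\,e^{\eta\hat R(S)} .$$

**Lemma 9.** We have $\mathbb E\hat R(S^*)\ge R(S^*)-\mathbb ED$, and $\mathbb EM\le\mathbb E_PR(S)+\eta\operatorname{Var}_PR(S)+K/2$.

*Proof.* For each round $t$, condition on the earlier rounds, the configuration in force, and who is free and who has a control round. The draw $J_t$ is still fresh. By (1), $\hat r_t(j)$ has nonnegative mean. By (2), its mean is at least $r_t(j)$ when $j\notin D_t$. This gives the first claim.

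For the second, define $\tilde r_t\ge\hat r_t$ as follows. If the leader plays and $j\notin A$, let $\tilde r_t(j)$ be (1) with $y=r_t(J_t)$. Otherwise, let $\tilde r_t(j)=r_t(j)$.

For every $m$-set $S$, the variable $\tilde r_t(S)$ is at most $m$. Its conditional mean is $r_t(S)$, and its conditional variance is at most $v_t(S)=\sum_{j\in S\setminus A}1/\pi(j)$. By Taylor's theorem, the conditional mean of $e^{\eta\tilde r_t(S)}$ is at most
$$e^{\eta r_t(S)}+\tfrac12\eta^2e^{\eta m}v_t(S).$$

Apply this bound to one round at a time. In each error term, bound the factor of every other round by $e^{\eta m}$. Since $e^{\eta mB}\le2$, we get
$$\mathbb E\,e^{\eta\hat R(S)}\le e^{\eta R(S)}+\eta^2\sum_t\mathbb E\,v_t(S).$$

By Lemma 2(a), $\mathbb E_P\,v_t(S)\le8mK$. Jensen's inequality and $R\ge0$ now give
$$\mathbb EM\le\frac1\eta\ln\mathbb E_P\,e^{\eta R(S)}+8\eta BmK .$$
The last term equals $K/2$. To bound the first, center $R(S)$ at its mean and use $e^x\le1+x+x^2$ for $|x|\le1$. ∎

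*Proof of Proposition 1.* Index the epochs by $e$. We claim that $\bar G_{e+1}$ is obtained by clipping $\bar G_e+\hat R_e$. This is clear if the leader receives the tallies in epoch $e$. If she does not, then nobody becomes free, so $\hat R_e=0$ and the stored data do not change. The claim then holds because clipping is idempotent.

Let $\Psi_e=\eta^{-1}\ln P_{\bar G_e}(S^*)$. By Lemma 2(c),
$$\Psi_{e+1}-\Psi_e\ge\hat R_e(S^*)-M_e-\frac1{\eta T},\qquad -\frac{K(K+\ln T+1)}\eta\le\Psi_e\le0 .$$
Therefore $\sum_e(\hat R_e(S^*)-M_e)\le O(K^2(K+\log T)B)$.

By Lemmas 8 and 9, the expected reward in epoch $e$ is at least $\mathbb EM_e-K-2\,\mathbb ED_e$. Using the first claim of Lemma 9, the total shortfall against $S^*$ is at most
$$O\big(K^2(K+\log T)B\big)+\sum_e(K+3\,\mathbb ED_e).$$
A diverted round contributes at most $K$ to $D_e$, and Lemma 7 bounds the rest. ∎

## 7 Analyzing Regret

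**Theorem 1.** For all $K,T\ge2$ and $B\in[T]$, there is a strategy for anonymous players, with no global clock, no shared randomness, and no collision detection, with the following guarantee. For all rewards, schedules, and benchmarks with $N$ events, its regret is
$$O\big(K^6\log^4(KT)\cdot(NB+T/B)\big).$$

**Corollary 2.** If at most $N$ events occur, the choice $B=\lceil\sqrt{T/N}\rceil$ gives regret $O(K^6\log^4(KT)\sqrt{NT})$. Without knowledge of $N$, the choice $B=\lceil\sqrt T\rceil$ gives regret $O(K^6\log^4(KT)\,N\sqrt T)$.

We first prove the bound for restricted executions, by charging the blocks that are not calm to events.

**Lemma 10.** Every restricted execution satisfies the regret bound of Theorem 1.

*Proof.* At most $302N$ blocks are not calm. In each of them the benchmark earns less than $2W$. They therefore contribute $O(NW)=O(K^5\log^4(KT)\,NB)$.

The calm blocks form at most $N$ maximal intervals, all fixed in advance. In each such interval $I$, the players and the benchmark set are constant. By Corollary 1, the modified execution of Section 6 agrees with the restricted execution whenever the latter is good. Executions that are not good change the expected reward in $I$, and the quantity $KQ$, by $O(K|I|/(KT)^3)$.

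Apply Proposition 1, with $Q$ bounded by Corollary 1, and sum over the intervals. ∎

It remains to fix the table. The adversary chooses the rewards after seeing it, so we need a failure probability small enough for a union bound over all adversaries.

*Proof of Theorem 1.* An *instance* consists of binary rewards and a schedule. The players of a schedule can be placed on $K$ tracks. In each round, a track is empty, keeps its player, or gets a new one. Hence there are at most $6^{KT}$ instances, each with at most $KT$ players.

Fix an instance. Let $\omega$ denote all private coins, including the keys, and let $\Sigma(\omega)$ be the set of players' keys. In the real execution, let
$$X(\omega)=1-\frac{\text{total reward}}{KT}\in[0,1].$$

Let $F$ be a regular set of at most $6(KT)^3$ keys. Call $\omega$ *proper* if the players' keys are distinct and avoid $F$. Define three kinds of random variables.

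- $X_F$ is the analogue of $X$ in the restricted execution if $\omega$ is proper, and 0 otherwise.
- $V_\sigma$ indicates that $\omega$ is proper, $\sigma\notin F\cup\Sigma(\omega)$, and a name with key $\sigma$ intrudes in a suspicion test.
- $V_0$ indicates that $\omega$ is not proper, or that an intrusion of any other kind occurs.

For every table and every $\omega$,
$$X\le X_F+V_0+\sum_{\sigma\in[Z]}V_\sigma .\tag{3}$$
Given $\omega$, the variables $X_F$ and $V_0$ depend only on the rows in $F\cup\Sigma(\omega)$. Here we use that the hearing test reads only the listener's row. The variable $V_\sigma$ depends on these rows and on row $\sigma$.

Let $x\in[0,1]$ be the supremum of $\mathbb EX_F$ over all such sets $F$ and all regular contents of their rows. By Lemma 10, a total reward of $KT(1-x)$ meets the required regret bound for every benchmark.

The coins are not proper with probability at most $7(KT)^4/Z$. Together with Lemma 4, this shows that the right side of (3) has mean at most $\bar x=x+1/(KT)$, given the rows in $F$.

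Let $d_0=3(KT)^2$, and let $\omega_1,\omega_2,\dots$ be independent copies of $\omega$, all used with the same table.

**Claim 1.** If $0\le d\le d_0$ and $|F|\le(d_0-d)(KT+1)$, then
$$\mathbb E\Big[\mathbf 1\big[[Z]\text{ is regular}\big]\prod_{i=1}^dX(\omega_i)\ \Big|\ \text{the rows in }F\Big]\le\bar x^{\,d}.$$

*Proof.* We use induction on $d$. The case $d=0$ is trivial. If $F$ is not regular, the left side is zero.

Otherwise, apply (3) to $X(\omega_1)$. In each resulting term, condition on $\omega_1$, on the rows in $F\cup\Sigma(\omega_1)$, and, for the term $V_\sigma$, on row $\sigma$. This adds at most $KT+1$ rows to $F$. The induction hypothesis bounds the conditional mean of the remaining factors by $\bar x^{\,d-1}$. The means of the terms of (3) sum to at most $\bar x$. ∎

Take $F=\emptyset$ and $d=d_0$. The claim says that
$$\mathbb E\big[\mathbf 1[[Z]\text{ is regular}]\cdot(\mathbb E_\omega X)^{d_0}\big]\le\bar x^{\,d_0}.$$
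By Markov's inequality, the probability that $[Z]$ is regular and $\mathbb E_\omega X>(1+1/(KT))\bar x$ is at most $(1+1/(KT))^{-d_0}\le8^{-KT}$.

These probabilities sum to less than $1/2$ over all instances. By Lemma 1, $[Z]$ is regular with probability more than $1/2$. So some table satisfies
$$\mathbb E_\omega X\le\Big(1+\frac1{KT}\Big)\bar x\le x+\frac3{KT}$$
for every instance. With this table built into the strategy, the regret exceeds the bound of Lemma 10 by at most 3. ∎

## 8 The Power of Departures

Unannounced departures force regret $\sqrt{NT}$, even when there is nothing to learn about the arms.

**Theorem 2.** Let $2\le N\le T$. Every strategy has regret $\Omega(\sqrt{NT})$ on some input with at most $N$ events. This holds even if the players know the rewards and have identifiers, a global clock, shared randomness, and collision detection.

*Proof.* Arm 1 always pays 1, and the other arms pay 0. The benchmark is $\{1\}$ or $\{1,2\}$, so no round has negative regret.

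Let $k=\lfloor\sqrt{T/N}\rfloor$. Use $\lfloor N/2\rfloor$ segments, each made of $k$ windows of $k$ rounds. At the start of a segment, two new players replace the old ones. With probability $1/2$, both stay for the whole segment. Otherwise, a random one of them leaves at the start of a random window. After the last segment, nothing changes. There are at most $N$ events.

Fix all of the players' coins, and consider how a segment runs when nobody leaves. Call a window *clean* if exactly one player pulls arm 1 in each of its rounds.

If at least half of the windows are not clean, the regret is at least $k/2$ when nobody leaves.

Otherwise, suppose a player leaves at the start of a clean window. Throughout that window, the survivor observes exactly what she would have observed anyway, so she acts in the same way. Averaged over who leaves, arm 1 goes unused for $k/2$ rounds. Such a departure occurs with probability at least $1/4$.

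In both cases, the segment has expected regret at least $k/8$. Summing over the segments and averaging over the coins proves the theorem. ∎

## A Missing Proofs

*Proof of Lemma 1.* A given run of $B$ entries has more than $L$ flags with probability at most $\binom BLB^{-L}\le1/L!$. A union bound over at most $(3T+1)Z$ runs gives failure probability at most $(KT)^{-4}$ for the first property.

For the second, fix $L$ distinct pairs $(\sigma,d)$ with $|d|<T$. At local time $i\in[T]$, they use the $L$ distinct entries $E(\sigma,i-d)$. Call $i$ *thin* if some arm appears in fewer than $3L/(4K)$ of these entries. By a Chernoff bound, this has probability at most $Ke^{-L/(32K)}\le1/(eT)$.

Each time shares an entry with fewer than $L^2$ other times. So among any $n/3$ thin times, there are $k=\lceil n/(3L^2)\rceil$ that pairwise share no entry. The probability that $k$ such thin times exist is at most $T^k(eT)^{-k}=e^{-k}$. There are at most $(2TZ)^L$ choices of the pairs, and $(2TZ)^Le^{-k}\le(KT)^{-4}$ when $c_0$ is large.

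We may thus assume that every choice of $L$ pairs has fewer than $n/3$ thin times. Any $n$ samples then match the arms of these pairs more than $\frac{2n}3\cdot\frac{3L}{4K}=\frac{Ln}{2K}$ times in total. So at least one of the $L$ names is not suspected. ∎

*Proof of Lemma 2.* Write $w_j=1/z_j$ and $w_A=\prod_{j\in A}w_j$. Let
$$U_A=\sum_{j\notin A}\frac1{z(A)+z_j}.$$

(a) Let $H$ consist of the $m-1$ arms of largest weight, and let $V=\sum_{j\notin H}w_j$. Let $e_k$ be the $k$-th elementary symmetric polynomial of the weights. Then
$$m\,e_m=\sum_{|A'|=m-1}w_{A'}\sum_{j\notin A'}w_j\ge e_{m-1}V .$$
Hence $x_j\le w_je_{m-1}/e_m\le mw_j/V$.

Next we show $U_A\le V$. The term of an arm $j\notin A\cup H$ is at most $w_j$. Match each arm of $H\setminus A$ to a distinct arm $j'\in A\setminus H$. Its term is at most $1/z_{j'}=w_{j'}$. These bounds sum to $V$.

Since also $z(A)U_A\le K$, we get
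$$\frac1{p_A(j)}=(z(A)+z_j)U_A\le K+\frac V{w_j}.$$
As $\sum_jx_j=m$, it follows that $\sum_{j\notin A}x_j/p_A(j)\le2mK$. Finally, $\pi\ge p_A/4$.

(b) Given $S$, the set of intended arms is drawn from the Markov kernel $\Gamma=\frac34\mathrm{Id}+\frac14\Gamma'$. Here $\Gamma'$ removes $f$ and inserts a draw from $p_A$. For distinct $f,j\notin A$,
$$P(A\cup\{f\})\,\Gamma'(A\cup\{f\},A\cup\{j\})=\frac{w_A}{e_m\,U_A\,(z(A)+z_f)(z(A)+z_j)} .$$
This is symmetric in $f$ and $j$. So $\Gamma'$ preserves $P$, which proves the claim about the mean. It also follows that $\Gamma'$ is a contraction on $L^2(P)$.

Let $\phi_0=\phi-\mathbb E_P\phi$. Then $\|\Gamma\phi_0\|\ge(\frac34-\frac14)\|\phi_0\|$, and so
$$\operatorname{Var}y(C)\ge\operatorname{Var}\mathbb E[y(C)\mid S]=\|\Gamma\phi_0\|^2\ge\tfrac14\operatorname{Var}_P\phi .$$

(c) Subtracting a constant from all coordinates does not change $P_G$, so assume that the $m$-th largest is 0. Let $S_0$ be a set of $m$ largest coordinates. Relative to $S_0$, the weight of $S$ is
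$$\exp\Big(-\eta\sum_{j\in S\triangle S_0}|G_j|\Big).$$
Truncation can only increase this relative weight. If it changes the weight, the new value is at most $e^{-\eta\theta}$. The sum of the relative weights is at least 1, and it grows by at most $2^Ke^{-\eta\theta}\le1/T$. This gives the first inequality.

After truncation, every relative weight lies in $[e^{-K\eta\theta},1]$, and there are at most $2^K$ sets. This gives the second. ∎
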